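\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{con}{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}

\title{Three-stack-sortable permutations: asymptotic properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fighting fish are equinumerous with two-stack-sortable permutations, and their generating series satisfies a polynomial equation with one catalytic variable. That equation is the leading part of an equation with two catalytic variables, due to Defant, Elvey Price and Guttmann, which counts three-stack-sortable permutations and has no known solution.

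We determine the dominant singularity of this second equation. It follows that the number of three-stack-sortable permutations of size $n$ is asymptotic to
\[
\kappa\,\frac{\mu^n}{n^3(\log n)^2}
\]
for some positive constants $\kappa$ and $\mu$. This proves the asymptotic form conjectured by Defant, Elvey Price and Guttmann, identifies both exponents, and shows that the generating series is not D-finite. We do not obtain closed forms for $\kappa$ and $\mu$. The proof does not solve the equation: it combines a critical random walk with a conformal welding near the critical point.
\end{abstract}

\section{Introduction}

\emph{Fighting fish} are branching surfaces made of unit squares, introduced by Duchi, Guerrini, Rinaldi and Schaeffer \cite{fish}. In \cite{DGRS} these authors derive from a wasp-waist decomposition the equation
\begin{equation}\label{eq:fish}
P(u)=tu(1+P(u))^2+tuP(u)\frac{P(u)-P(1)}{u-1}
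\end{equation}
for the series of fish by size and fin length. They solve it by the method of Bousquet-M\'elou and Jehanne \cite{BMJ}, and point out that the same numbers count two-stack-sortable permutations. Fang \cite{Fang} has since given a bijection. This paper is about what happens with a third stack.

West's \emph{stack-sorting map} $\mathsf s$ \cite{West} fixes the empty word, and sends a word $\sigma n\sigma'$ with distinct letters and largest letter $n$ to $\mathsf s(\sigma)\mathsf s(\sigma')n$. A permutation $\pi$ is \emph{$k$-stack-sortable} if $\mathsf s^k(\pi)$ is increasing. For $k=1$ one gets the Catalan numbers, and for $k=2$:

\begin{thm}[\cite{Zeilberger,fish}]
Two-stack-sortable permutations of size $n$ and fighting fish of size $n+1$ are both counted by
\[
\frac{2}{(n+1)(2n+1)}\binom{3n}{n}\sim\sqrt{\frac3{4\pi}}\,\Big(\frac{27}4\Big)^n n^{-5/2}.
\]
\end{thm}

No formula is known for $k=3$. Let $w_n$ be the number of three-stack-sortable permutations of size $n$, and let
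\[
W(t)=\sum_{n\ge1}w_nt^n=t+2t^2+6t^3+24t^4+114t^5+606t^6+3494t^7+\cdots .
\]
Defant \cite{Defant} found a recurrence for these numbers, which was then put in the following form. It is the only fact about permutations that we use.

\begin{thm}[\cite{DEG}]
We have $W(t)=Q(t;0,0)$, where $Q\equiv Q(t;x,a)$ is the unique power series in $t$, with polynomial coefficients in $x$ and $a$, such that
\begin{equation}\label{eq:Q}
Q=t(1+x)\Big((1+x)(1+a)^2+aQ+U\big((1+a)^2+aV\big)\Big).
\end{equation}
Here $U=(Q-R)/a$ and $V=(Q-C)/x$, with $R=Q(t;x,0)$ and $C=Q(t;0,a)$.
\end{thm}

The coefficient of $t^n$ in $Q$ has degree $n+1$ in $a$. Keeping only the leading coefficients turns \eqref{eq:Q} into \eqref{eq:fish}, with $u=1+x$ and with $uP(u)$ in place of $Q$. So \eqref{eq:Q} is the fish equation with a second catalytic variable.

Let $t_c=1/\mu$ be the radius of convergence of $W$. From a thousand coefficients, Defant, Elvey Price and Guttmann \cite{DEG} estimated $\mu\approx9.69963634535$ and conjectured a singularity of the form $(t_c-t)^\alpha\log^\beta(t_c-t)$, with $\alpha=2.0\pm0.25$. They could only estimate $\beta$ roughly, and their central estimate is below the value found here. To our knowledge the rigorous asymptotic results were limited to bounds on $\mu$, and $W$ was not known to be transcendental. We prove:

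\begin{thm}\label{thm:main}
There is a constant $\kappa>0$ such that
\[
w_n\sim\kappa\,\frac{\mu^n}{n^3(\log n)^2}.
\]
\end{thm}

This follows from a description of the singularity, which after four integrations gives $\alpha=2$ and $\beta=-1$.

\begin{thm}\label{thm:sing}
The series $W$ is analytic at every point of the circle $|t|=t_c$ other than $t_c$. There is a constant $c_0>0$ such that, as $t\to t_c$ in the disc $|t|<t_c$,
\[
W^{(4)}(t)\sim\frac{c_0}{(t_c-t)^2\log^2|t_c-t|}.
\]
\end{thm}

\begin{cor}\label{cor:dfinite}
The generating series of three-stack-sortable permutations is not D-finite. In particular it is not algebraic.
\end{cor}

In Section~\ref{sec:walk} we read the kernel of \eqref{eq:Q} as the step distribution of a random walk, and show that at $t_c$ the discriminant of the equation vanishes like the cube of a linear form. In Section~\ref{sec:curve} we construct a conformal coordinate on the kernel curve near the critical point. The logarithm comes from this change of coordinate. In Section~\ref{sec:deriv} we estimate the derivatives in $t$ and prove the theorems.

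With one catalytic variable, positive nonlinear equations give the exponent $5/2$ under general hypotheses \cite{DNY,CC}. The idea of locating the critical point through a hidden centered walk is taken from Contat and Curien \cite{CC}. A factor $(\log n)^{-2}$ is known to occur for planar Eulerian orientations \cite{BMEP} and for Budd's rigid quadrangulations \cite{Budd}, where it is read off an exact solution. We also use the double roots of the quadratic method \cite{BMJ}, the gluing of two discs along a kernel curve as in \cite{CB}, and a local version of Tutte's invariants \cite{BBM}. The two folds of Section~\ref{sec:coord} are reminiscent of Melrose's glancing hypersurfaces \cite{Melrose}. The new point is that positivity and a purely local invariant are enough to determine the singularity.

\section{A critical random walk}\label{sec:walk}

The series $Q,U,V$ have nonnegative coefficients. So do the Laurent series
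\[
p=t(1+x)\Big(\frac{(1+a)^2}{a}+V\Big),\qquad q=t(1+x)\frac{aU}{x},\qquad \Phi=t(1+x)a+p+q,
\]
in which all exponents of $x$ and $a$ are at least $-1$. The linearization of the right hand side of \eqref{eq:Q} is the operator
\begin{equation}\label{eq:lin}
Z\longmapsto t(1+x)aZ+p\,(Z-Z(x,0))+q\,(Z-Z(0,a)).
\end{equation}

\begin{pro}\label{pro:crit}
There are $x_c,a_c>0$ such that $\Phi(t_c;x_c,a_c)=1$, and $\Phi(t_c;x,a)\ge1$ for all $x,a>0$. For $|t|<t_c$ the series $Q$ converges in a neighbourhood of the closed bidisc $|x|\le x_c$, $|a|\le a_c$. The series $W$ is analytic at every point $t\ne t_c$ of the circle $|t|=t_c$.
\end{pro}
\begin{proof} See Appendix~\ref{ap:crit}. \end{proof}

We call $(t_c,x_c,a_c)$ the \emph{critical point}. The \emph{step} is the random vector $(X,Y)$ of $\mathbb Z^2$ defined by $\E[(x/x_c)^X(a/a_c)^Y]=\Phi(t_c;x,a)$.

Let $\Psi$ be the right hand side of \eqref{eq:Q}, viewed as a function of independent variables $t,x,a,Q,R,C$. It is quadratic in $Q$, and $\partial_Q\Psi=\Phi$. The discriminant
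\[
\cD(t,x,a,R,C)=(\Phi-1)^2-\frac{4t(1+x)}{x}(\Psi-Q)
\]
does not depend on $Q$. It is a quadratic polynomial in $R$ and $C$, convex in each for $t,x,a>0$, whose coefficients are Laurent polynomials in $t,x,a$. Write $\Delta(t;x,a)$ for its value on the actual series $R$ and $C$. Then
\begin{equation}\label{eq:disc}
\Delta=(1-\Phi)^2,\qquad\text{and}\qquad (\cD_R,\cD_C)=\frac{4t(1+x)}{x}\,(p,q)\quad\text{where }\Phi=1 .
\end{equation}
Thus $\cD_R$ and $\cD_C$ are positive at the critical point. Observe also that $\Delta$ is a finite sum of products of a function of $x$ by a function of $a$.

\begin{pro}\label{pro:cube}
The step is centered. At $t=t_c$ the derivatives $R'''(x_c)$ and $C'''(a_c)$ are finite. There are $c_1,c_2>0$ such that, in the coordinates $x=x_ce^{-c_1u}$ and $a=a_ce^{-c_2v}$,
\begin{equation}\label{eq:cube}
\Delta(t_c;u,v)=\tfrac13(u+v)^3+o(|u|^3+|v|^3)\qquad(\Re u\ge0,\ \Re v\ge0).
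\end{equation}
\end{pro}
\begin{proof} See Appendix~\ref{ap:cube}. \end{proof}

From now on $u$ and $v$ denote these coordinates, and either $|t|<t_c$ or $t=t_c$. By dominated convergence, $R$ and $C$ converge in $C^3$ on the closed discs as $t\to t_c$.

For $|x|=x_c$, iterating $a\mapsto a\Phi(t;x,a)$ from $0$ gives a fixed point $A_t(x)$. It is a series in $t$ and $x^{\pm1}$ with nonnegative coefficients. At $(t_c,x_c)$ it is the least positive fixed point, which is $a_c$ because the step is centered. In particular $A_t(x)$ is continuous. If $(t,x)\ne(t_c,x_c)$ then $|\Phi|<1$ on $|a|=a_c$. By Rouch\'e's theorem $A_t(x)$ is then the only zero of $a-a\Phi$ in $|a|\le a_c$, it is simple, and $|A_t(x)|<a_c$. Define $B_t(a)$ for $|a|=a_c$ in the same way, with the variables exchanged.

The \emph{kernel curve} consists of the points $(x,A_t(x))$ and $(B_t(a),a)$. On it we have $p+q=1-t(1+x)a$, and we use this identity to define $p$ or $q$ at the isolated points where $a$ or $x$ vanishes. The \emph{source} of a pair of power series $Z=(Z_1(x),Z_2(a))$ is the restriction of $pZ_1+qZ_2$ to the kernel curve.

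\begin{lem}\label{lem:unique}
Let $t=t_c$. If $Z_1$ and $Z_2$ converge absolutely at $x_c$ and $a_c$, and their source is zero, then $Z=0$.
\end{lem}
\begin{proof}
Let $p_c,q_c$ be the critical values of $p,q$, and let $\|\cdot\|$ be the sum of the moduli of the terms at $x_c$ or $a_c$. At $(x,A(x))$ we have
\[
Z_1=-\frac{q}{1-t(1+x)A-q}\,Z_2(A).
\]
The product of this fraction by $A^j$ is a Laurent series in $x$ with nonnegative coefficients and norm $a_c^jq_c/p_c$. Its coefficient of $x^{-1}$ is positive, whereas $Z_1$ has no negative powers. Hence $\|Z_1\|\le(q_c/p_c)\|Z_2\|$, strictly unless $Z_2=0$. The points $(B(a),a)$ give in the same way $\|Z_2\|\le(p_c/q_c)\|Z_1\|$.
\end{proof}

\section{Analytic results for the kernel curve}\label{sec:curve}

\textbf{In this section and the next, $t$ is close to $t_c$.} The letter $\eps$ denotes a positive constant that can be made as small as we wish by working closer to the critical point. Its value may change finitely many times.

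\subsection{A conformal coordinate}\label{sec:coord}

The \emph{seam} is the arc of the kernel curve on which $u$ is small and purely imaginary. Put $R_1=\partial_uR$ and $C_1=\partial_vC$, and call $(t,u,v,R,R_1,C,C_1)$ the \emph{jet}. By \eqref{eq:disc}, on the seam
\begin{equation}\label{eq:three}
\Delta=\Delta_u=\Delta_v=0 .
\end{equation}
These are three analytic equations in the jet, and $\gamma=\Delta_{uv}$ is also an analytic function of the jet.

Since $\cD_C\neq0$, the first and third equations give $C$ and $C_1$ as analytic functions of $(t,u,v,R)$. The second then reads $h(t,u,R,R_1;v)=0$, where $\partial_vh=\gamma$. At the critical values of $t,u,R,R_1$, Equation~\eqref{eq:cube} gives $h=v^2+O(v^3)$. By Weierstrass preparation, and by the same argument with $u$ and $v$ exchanged, the solutions of \eqref{eq:three} near the critical jet satisfy
\begin{equation}\label{eq:fold}
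\omega:=v+\xi,\quad\omega^2=f,\qquad \tilde\omega:=u+\tilde\xi,\quad\tilde\omega^2=g,\qquad \gamma=2e\,\omega=2\tilde e\,\tilde\omega .
\end{equation}
Here $\xi$ and $f$ are analytic functions of $(t,u,R,R_1)$, and $\tilde\xi$ and $g$ are analytic functions of $(t,v,C,C_1)$. These four vanish at the critical jet. The factors $e$ and $\tilde e$ are analytic in the jet, with critical value $1$.

Conversely, $(t,u,R,R_1)$ and a square root $\omega$ of $f$ determine analytically a solution of \eqref{eq:three}. So do $(t,v,C,C_1)$ and a square root $\tilde\omega$ of $g$.

On the seam, $f$ and $g$ therefore differ by a factor close to $1$, although one is holomorphic for $\Re u>0$ and the other for $\Re v>0$. This nearly invariant function determines the local geometry.

\begin{pro}\label{pro:geo}
There are a neighbourhood $\mathbb D$ of $0$ in the plane of a variable $\zeta$, of size independent of $t$, a complex number $m=m(t)$, and an oriented arc $\Gamma$ crossing $\mathbb D$ through $0$, with the following properties. The number $m$ vanishes only for $t=t_c$, and tends to $0$ as $t\to t_c$. Put
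\[
s=|\zeta|+|m|,\qquad L=\log(1/s),\qquad \cN=\{\zeta:\operatorname{dist}(\zeta,\Gamma)<cs\}
\]
for a small constant $c$. Let $\cN_+$ (resp.\ $\cN_-$) be the union of $\cN$ and the part of $\mathbb D$ to the right (resp.\ left) of $\Gamma$.
\begin{enumerate}
\item The part of $\Gamma$ where $s\le\sigma$ has length $O(\sigma)$. Where $|\zeta|/|m|$ exceeds a constant, $\Gamma$ parametrizes the seam, with $\Im u$ increasing.
\item The jet continues holomorphically to $\cN$. The functions $u,R,R_1$ extend to $\cN_+$, and $v,C,C_1$ extend to $\cN_-$. Each differs from its value at $0$ by $O(s^{1-\eps})$.
\item On $\cN$ we have $|\omega|\asymp s$ and $\omega=(1+o(1))\sqrt{m^2-\zeta^2}$. The square root is close to $-i\zeta$ at the end of $\Gamma$, and to $i\zeta$ at its start.
\item We have $du/d\zeta=(1+o(1))L/\pi$ on $\cN_+$, and $dv/d\zeta=-(1+o(1))L/\pi$ on $\cN_-$.
\item As $t\to t_c$, all these objects converge away from $\zeta=0$. For some $\rho>0$, every $\eta>0$, and $t$ close enough to $t_c$, the set $\cN_+$ covers $\{\Re u\ge0,\ \eta\le|u|\le\rho\}$, and $\cN_-$ covers the same set in $v$.
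\end{enumerate}
The bounds are uniform in $t$ and $\zeta$, and $o(1)$ refers to $(t,\zeta)\to(t_c,0)$.
\end{pro}
\begin{proof} See Appendix~\ref{ap:geo}. \end{proof}

The continuation is given by the same analytic formulas for neighbouring values of $t$. By (4), when $|t|<t_c$, $R$ is thus locally an analytic function of $(t,u)$ on $\cN_+$, and $C$ is locally an analytic function of $(t,v)$ on $\cN_-$. Their $t$-derivatives $R^{(k)}$ and $C^{(k)}$, taken at fixed $u$ and $v$, are holomorphic on $\cN_+$ and $\cN_-$. Also by (4), in Cauchy estimates each derivative in $u$ or $v$ costs a factor $O(1/(sL))$. We shrink $c$ and $\mathbb D$ when needed.

\subsection{The linearized equation}

Let $F_\pm$ be holomorphic on $\cN_\pm$, with $F_+-F_-=J$ on $\cN$. On the respective sides of $\Gamma$, Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
F_\pm(\zeta)=H(\zeta)-\frac1{2\pi i}\int_\Gamma\frac{J(\eta)\,d\eta}{\eta-\zeta},
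\end{equation}
where the holomorphic function $H$ is the Cauchy integral of $F_\pm$ over $\partial\mathbb D$. When $\zeta\in\cN$ we first push $\Gamma$ away by a distance of order $s$.

For $\sigma$ a power of $2$, let $J^*(\sigma)$ be the supremum of $|J|$ on $\cN\cap\{\sigma\le s<2\sigma\}$. By Proposition~\ref{pro:geo}(1), the integral in \eqref{eq:cauchy} is
\[
O\Big(\sum_\sigma\frac{\sigma J^*(\sigma)}{\sigma+s}\Big).
\]
Suppose that $J=O(s^\alpha)$ with $\alpha>0$ not an integer, and that $F_\pm$ are bounded on $\partial\mathbb D$. Expanding $1/(\eta-\zeta)$ for $|\eta|>2s$ shows that
\begin{equation}\label{eq:taylor}
F_\pm=(\text{a common polynomial of degree less than }\alpha)+O(s^\alpha),
\end{equation}
with bounded coefficients.

On $\cN$ we define $p$ and $q$ through \eqref{eq:disc}, so that they are analytic in the jet. We say that an estimate holds \emph{away from the critical point} if it holds outside each fixed neighbourhood of that point, with constants depending on the neighbourhood.

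\begin{pro}\label{pro:linear}
Let $t\to t_c$ along a sequence in $|t|<t_c$. For each $t$ let $Z=(Z_1,Z_2)$ be a pair of series that converge on the closed discs and continue to $\cN_+$ and $\cN_-$. Let $S$ be its source, continued to $\cN$. Assume that $\sum_\sigma\sigma S^*(\sigma)=O(1)$, and that $S=O(1)$ on the kernel curve away from the critical point.
\begin{enumerate}
\item We have $Z=O(1)$ on the two discs away from the critical point, and
\[
Z=O\Big(1+\sum_\sigma\frac{\sigma S^*(\sigma)}{\sigma+s}\Big)\quad\text{on }\cN_\pm .
\]
If $S=S|_{\zeta=0}+O(s^{1-\eps})$ on $\cN$, then $Z=Z|_{\zeta=0}+O(s^{1-\eps})$ on $\cN_\pm$.
\item Assume also that $\int_\Gamma S\,d\zeta\to1$, and that $S\to0$ away from the critical point, both on the kernel curve and on $\cN$. Then $Z$ converges coefficientwise to a nonzero pair $Z^*$ that does not depend on the sequence.
\end{enumerate}
\end{pro}
\begin{proof} See Appendix~\ref{ap:linear}. \end{proof}

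\section{Derivatives of the series: the logarithmic singularity}\label{sec:deriv}

In this section $|t|<t_c$. Differentiating \eqref{eq:Q} $k$ times in $t$ gives
\begin{equation}\label{eq:Sk}
(1-\Phi)Q^{(k)}+pR^{(k)}+qC^{(k)}=S_k .
\end{equation}
Here $S_1=Q/t$. In general $S_k$ is a combination, with bounded coefficients, of products of at most two derivatives of $Q,U,V$, each of order less than $k$ and of total order at most $k$. The source of $(R^{(k)},C^{(k)})$ is $S_k$. We apply Proposition~\ref{pro:linear} to $k=1,2,3,4$ in turn. Since the sequence there is arbitrary, the conclusions are uniform as $t\to t_c$.

On $\cN$ we put
\[
d_{j,l}=\partial_t^j\partial_v^l\Delta,\qquad \Lambda=\log(1/|m|),\qquad r=s/|m|,
\]
where the derivatives are taken at fixed $u$. By \eqref{eq:disc} we have $d_{0,0}=d_{0,1}=d_{1,0}=0$. Since $\Lambda\le L(1+\log r)$, we have $1/L=O(r^\eps/\Lambda)$. For the same reason, any positive power of $s$ times any power of $\Lambda$ is $O(r^\eps)$.

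\subsection{The first derivative}

\begin{lem}\label{lem:zero}
On $\cN$ we have $d_{0,2}=2\omega(1+o(1))$, $d_{0,3}=2+o(1)$, and $d_{0,l}=O((sL)^{3-l})$ for $l\ge4$.
\end{lem}
\begin{proof}
Differentiating $\Delta_v=0$ along the curve gives $d_{0,2}=-\gamma\,du/dv$, which proves the first claim. Now $d_{0,2}$ is $\cD_C\,\partial_v^2C$ plus an analytic function of the jet. So $\partial_v^2C$ tends to its critical value, and $\Delta_{uvv}\to2$ by \eqref{eq:cube}.

The derivative of $d_{0,2}$ along the curve with respect to $v$ is $d_{0,3}+\Delta_{uvv}\,du/dv$. By Cauchy's estimate it is $O(1/L)$, which proves the second claim. It follows that $\partial_v^3C$ is bounded on $\cN$. Hence $\Delta_{vvv}(u,\cdot)$ is bounded on a disc of radius of order $sL$, which gives the third claim.
\end{proof}

\begin{lem}\label{lem:one}
The derivatives $R^{(1)}$ and $C^{(1)}$ are bounded. There is a constant $b\ne0$ such that on $\cN$
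\[
d_{1,1}=(1+o(1))\frac{\pi b}{L},\qquad d_{1,l}=O\big(L^{-1}(sL)^{1-l}\big)\quad(l\ge2).
\]
Moreover $m^2\Lambda\sim\pi b\,(t_c-t)$, and hence $\Lambda\sim\frac12\log(1/|t_c-t|)$.
\end{lem}
\begin{proof}
The source $S_1$ is bounded, and on $\cN$ it is an analytic function of the jet. By Proposition~\ref{pro:linear}, $R^{(1)}$ and $C^{(1)}$ are bounded and differ from their values at $\zeta=0$ by $O(s^{1-\eps})$. Their coefficients are series in $t$ with nonnegative terms, so they converge as $t\to t_c$.

Let $(u_*,v_*)$ be the point $\zeta=0$, and write $\dot\Delta=\partial_t\Delta$. Put $E_+(u)=\dot\Delta(u,v_*)$ and $E_-(v)=-\dot\Delta(u_*,v)$. Recall that $\dot\Delta$ is a finite sum of products, and that $\dot\Delta(u_*,v_*)=0$. Therefore
\begin{equation}\label{eq:split}
\dot\Delta(u,v)=E_+(u)-E_-(v)+O(s^{2-\eps})
\end{equation}
whenever $u$ and $v$ come from points of $\cN_+$ and $\cN_-$ of scale $O(s)$. The left hand side vanishes on the curve. So \eqref{eq:taylor} gives
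\[
E_\pm=b_t\zeta+O(s^{2-\eps}).
\]
By dominated convergence in \eqref{eq:cauchy}, $b_t$ has a limit $b$.

For fixed small $u=v>0$ and real $t\uparrow t_c$, we have $\dot\Delta=2(\Phi-1)\partial_t\Phi$ and $\partial_t\Phi\ge\Phi/t$. By \eqref{eq:cube}, the limit of $\dot\Delta(u,u)$ is thus at least a constant times $u^{3/2}$. If $b$ were zero, \eqref{eq:split} would make it $O(u^{2-\eps})$. So $b\ne0$. Differentiating \eqref{eq:split} in $v$ and using Proposition~\ref{pro:geo}(4) gives the estimate of $d_{1,1}$. Cauchy's estimate gives the others.

By Proposition~\ref{pro:geo}(3), $f=\omega^2$ has a unique critical point in $|\zeta|<c|m|/2$. It is nondegenerate, and its value is $M(t)=m^2(1+o(1))$. The function $M$ is analytic, and $M'(t)$ is the value of $\partial_tf$ at that point, with $u$ fixed. Now
\[
\partial_tf=2\omega(\partial_tv+\partial_t\xi),\qquad \partial_tv=-d_{1,1}/d_{0,2},
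\]
and $\partial_t\xi=O(1+|R^{(1)}|+|\partial_uR^{(1)}|)=O(s^{-\eps})$. Hence $M'(t)\sim-\pi b/\Lambda$.

Along the segment from $t_c$ to $t$, the derivative of $M\log(1/|M|)$ with respect to $t$ is therefore $-2\pi b(1+o(1))$. Since $M\to0$ at $t_c$, integration gives the last claim.
\end{proof}

\subsection{Higher derivatives and proofs of the theorems}

Put $\tau=|m|^2\Lambda$, which is of order $|t_c-t|$, and
\[
N_0=N_1=1,\qquad N_2=|m|^{4-\eps}\tau^{-2},\qquad N_3=|m|^4\tau^{-3},\qquad N_4=|m|^4\tau^{-4}.
\]

\begin{pro}\label{pro:four}
There is a constant $c_3\neq0$ such that $c_3\,m^4\Lambda^4\,(R^{(4)},C^{(4)})$ converges coefficientwise to $Z^*$ as $t\to t_c$.
\end{pro}
\begin{proof}
We prove by induction, for $j=2,3$, that $R^{(j)}$ and $C^{(j)}$ are $O(N_j)$ away from the critical point, and that
\begin{equation}\label{eq:ind}
R^{(j)},\,C^{(j)}=O(|m|^3\tau^{-j}r^{-1+\eps})\quad\text{on }\cN_\pm .
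\end{equation}
Let $k\in\{2,3,4\}$, and assume these bounds for $2\le j<k$. We estimate $S_k$.

\emph{Away from the critical point.} Let $x$ stay on the circle $|x|=x_c$, away from $x_c$. Then $|A_t(x)|\le a'$ for some $a'<a_c$. On a fixed circle $|a|=a''$ with $a'<a''<a_c$, the function $1-\Phi$ is bounded away from zero. By \eqref{eq:Sk} and induction on $j<k$, the functions $Q^{(j)},U^{(j)},V^{(j)}$ are $O(N_j)$ on that circle. By the maximum principle they are $O(N_j)$ inside it. The other half of the kernel curve is treated in the same way. Hence
\begin{equation}\label{eq:outer}
S_2=O(1),\qquad S_3=O(N_2),\qquad S_4=O(N_3+N_2^2)=o(N_4).
\end{equation}

\emph{On $\cN$.} Put $\alpha_0=3$, $\alpha_1=1$ and $\alpha_2=\alpha_3=-1$. For $j<k$ and $l\ge1$ we have
\begin{equation}\label{eq:djl}
d_{j,l}=O\big(|m|^{3-l}\tau^{-j}r^{\alpha_j-l+\eps}/\Lambda\big),
\end{equation}
except that the factor $1/\Lambda$ is absent when $(j,l)$ is $(0,2)$, $(0,3)$ or $(1,1)$. For $j\le1$ this follows from Lemmas~\ref{lem:zero} and~\ref{lem:one}. For $j\ge2$, the function $\partial_t^j\Delta(u,\cdot)$ obeys the bound \eqref{eq:ind} on a disc of radius of order $sL$, and we apply Cauchy's estimate. Recall also that $|d_{0,2}|\asymp|m|r$.

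For fixed $u$, the critical value of $v\mapsto\Delta(t;u,v)$ at the point of the curve is zero for all nearby $t$. Differentiate this identity $k$ times, eliminating the derivatives of the critical point by means of $\Delta_v=0$. This expresses $d_{k,0}$ as a universal finite linear combination of terms
\[
d_{0,2}^{\,-(n-1)}\prod_{i=1}^nd_{j_i,l_i},\qquad \sum_i j_i=k,\qquad \sum_i l_i=2(n-1).
\]
The terms are indexed by trees with $n\ge2$ vertices, of degrees $l_i$. No pair $(j_i,l_i)$ is $(0,1)$ or $(0,2)$. A tree has at least two leaves, so at least two of the $j_i$ are positive, and all are less than $k$. By \eqref{eq:djl} such a term is
\[
O\big(|m|^3\tau^{-k}r^{\theta+\eps}\big),\qquad \theta=3+\sum_i(\alpha_{j_i}-3).
\]
Here $\theta=-1$ when $k=2$, and $\theta\le-3$ when $k=3,4$. A term gains a factor $1/\Lambda$ unless it involves only $d_{0,2}$, $d_{0,3}$ and $d_{1,1}$.

By \eqref{eq:disc}, the difference between $d_{k,0}$ and $4t(1+x)S_k/x$ is a bounded combination of products of at most two lower derivatives of $R$ and $C$. For $k=2,3,4$ it is respectively $O(1)$, $O(s^{-1}r^\eps)$ and $O(|m|^{-2}s^{-1}r^\eps)$. Up to powers of $\Lambda$, these are smaller than the bounds above by at least a factor $s$. So they too gain a factor $1/\Lambda$. We obtain
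\begin{equation}\label{eq:inner}
S_2=O(|m|^3\tau^{-2}r^{-1+\eps}),\qquad S_k=O(|m|^3\tau^{-k}r^{-3+\eps})\quad(k=3,4).
\end{equation}
For $k=2,3$, the estimates \eqref{eq:outer} and \eqref{eq:inner} allow us to apply Proposition~\ref{pro:linear}(1) to $(R^{(k)},C^{(k)})/N_k$. This gives \eqref{eq:ind} and completes the induction.

\emph{The main term.} Let $k=4$ and let $r$ be bounded. Up to an error $o(|m|^3\tau^{-4})$, we may compute $d_{4,0}$ from the polynomial
\[
\omega\,\delta v^2+\tfrac13\delta v^3+d_{1,1}\,\delta t\,\delta v
\]
in the increments $\delta t,\delta v$. Its critical value in $\delta v$ is $-\frac23(\omega^2-d_{1,1}\delta t)^{3/2}$, plus an affine function of $\delta t$. Since $d_{4,0}$ cancels the fourth derivative of this value,
\[
d_{4,0}=\frac38\Big(\frac{\pi b}{\Lambda}\Big)^4(m^2-\zeta^2)^{-5/2}+o(|m|^3\tau^{-4}).
\]
With $\omega_0=\sqrt{m^2-\zeta^2}$, a primitive of $\omega_0^{-5}$ is $\zeta/(3m^2\omega_0^3)+2\zeta/(3m^4\omega_0)$. By Proposition~\ref{pro:geo}(3), its variation along $\Gamma$ is asymptotic to $4i/(3m^4)$. The bound \eqref{eq:inner} controls the part of $\Gamma$ where $r$ is large. Hence
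\[
\int_\Gamma S_4\,d\zeta\sim\frac{1}{c_3\,m^4\Lambda^4}
\]
for a constant $c_3\ne0$. This quantity is of order $N_4$, so Proposition~\ref{pro:linear}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
The first claim is part of Proposition~\ref{pro:crit}. Let $z^*$ be the constant term of $Z_1^*$. Proposition~\ref{pro:four} gives $c_3m^4\Lambda^4W^{(4)}(t)\to z^*$. By Lemma~\ref{lem:one},
\[
m^4\Lambda^4\sim\tfrac14\pi^2b^2(t_c-t)^2\log^2|t_c-t| .
\]
It remains to see that $z^*\neq0$. By inequality \eqref{eq:irr} of Appendix~\ref{ap:crit}, for real $t$ each coefficient of $R^{(4)}$ or $C^{(4)}$ is $O(W^{(4)}(t))$. So $z^*=0$ would force $Z^*=0$. The resulting constant $c_0$ is positive because $W^{(4)}$ is positive on $(0,t_c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $y=t/t_c$ and $G=c_0t_c^{-2}(1-y)^{-2}\big(\frac1y\log\frac1{1-y}\big)^{-2}$. By \cite[Theorem VI.2]{FS}, $[y^n]G\sim c_0t_c^{-2}n/\log^2n$.

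Apply Cauchy's formula to $W^{(4)}-G$ on the circle $|y|=1-1/n$. The integrand is bounded away from $y=1$, and near $y=1$ it is $o\big(|1-y|^{-2}\log^{-2}|1-y|\big)$. So the integral is $o(n/\log^2n)$. Since $[y^n]W^{(4)}\sim n^4w_{n+4}t_c^n$, the theorem follows with $\kappa=c_0t_c^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dfinite}]
A D-finite series with integer coefficients and positive radius of convergence is a $G$-function. By theorems of Chudnovsky and Katz, its minimal differential equation has only regular singular points, with rational exponents (see \cite{Andre}). If $W$ were D-finite, then as $t\uparrow t_c$ the function $W^{(4)}$ would be asymptotic to a constant times $(t_c-t)^\alpha\log^j(t_c-t)$, with $j$ a nonnegative integer. This contradicts Theorem~\ref{thm:sing}.
\end{proof}

\subsection{A further conjecture}

Apart from the correlation inequality of Appendix~\ref{ap:gauss}, the proof relies on general features of \eqref{eq:Q}. It is positive, irreducible and quadratic, and involves one divided difference in each variable. By the formula of Ch\^atel and Pons \cite{CP} for the number of trees below a given tree, chains $T_1\le T_2\le T_3$ in the Tamari lattices are counted by $F(1,1)$, where
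\[
F(x,y)=1+txy\,\frac{xF(x,y)-F(1,y)}{x-1}\cdot\frac{yF(x,y)-F(x,1)}{y-1}.
\]
This equation has the same features, but we have not carried out the proof for it.

\begin{con}
The number $1,4,26,218,\dots$ of chains $T_1\le T_2\le T_3$ in the Tamari lattice of order $n$ is asymptotic to $\kappa'\mu'^{\,n}n^{-3}(\log n)^{-2}$ for some positive constants $\kappa'$ and $\mu'$.
\end{con}

\appendix

\section{Proof of Proposition~\ref{pro:crit}}\label{ap:crit}

Write $Q_{n,i,j}=[t^nx^ia^j]Q$. By induction on \eqref{eq:Q}, $[t^n]Q$ has degree at most $n+1$ in each variable, and every monomial $x^ia^j$ occurs in $Q$. The equation also gives $Q_{n+1,i,j}\ge Q_{n,i,j+1}$ and $Q_{n+2,i,j+1}\ge Q_{n,i+1,j}$. Hence
\begin{equation}\label{eq:irr}
Q_{n,i,j}\le w_{n+3i+j},
\end{equation}
and each coefficient $[x^ia^j]Q$ converges for $|t|<t_c$. We have $0<t_c<\infty$, since $w_n$ is at least the Catalan number and \eqref{eq:Q} is a contraction for small $t$.

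\emph{Continuation.} Fix $x,a>0$, and consider the Banach algebra of series $\sum Z_{ij}\mathsf x^i\mathsf a^j$ with norm $\sum|Z_{ij}|x^ia^j$. If $t>0$ and $\Phi(t;x,a)<\infty$, then $Q(t)$ lies in this algebra, and the operator \eqref{eq:lin} has norm at most $\Phi(t;x,a)$.

If $\Phi(t;x,a)<1$, the implicit function theorem continues $Q$ analytically beyond $t$. By Pringsheim's theorem, $Q(t';x,a)<\infty$ for some $t'>t$. In particular $t<t_c$. The degree bound gives
\[
Q(t;\lambda x,\lambda a)\le\lambda^2Q(\lambda^2t;x,a)\qquad(\lambda\ge1),
\]
so $Q(t)$ converges near $(x,a)$. Thus the set $\{\Phi(t;\cdot)<1\}$ is open, and it is empty for $t=t_c$.

\emph{Existence of the critical point.} Let $0<t<t_c$. The series $t\partial_tQ$ has finite positive coefficients, and it dominates its image under \eqref{eq:lin}. On monomials divisible by $xa$, that operator is multiplication by $\Phi$.

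Let $\Phi_0$ be a finite partial sum of $\Phi$ that contains the monomials $1,x,a,a^{-1},a/x$. Let $\vartheta$ be its minimum over $x,a>0$. Tilting at the minimum gives a centered aperiodic walk. By the local limit theorem, the constant term of $\Phi_0^n$ is at least a constant times $\vartheta^n/n$. Start from a monomial so far from the axes that $n$ steps cannot reach them. The domination above shows that this constant term is at most $1$. Hence $\vartheta\le1$.

The sets $\{\Phi_0\le1\}$ are therefore nonempty. They are compact in $(0,\infty)^2$, and they decrease as $t$ and the partial sum grow. At a common point $(x_c,a_c)$ we have $\Phi(t_c;x_c,a_c)\le1$ by monotone convergence. The previous step gives equality. It also gives convergence beyond the closed bidisc for $|t|<t_c$, since $\Phi(|t|;x_c,a_c)<1$.

\emph{The circle.} Let $|t|=t_c$ and $t\ne t_c$. The constant term $2t+6t^2+\cdots$ of $V$ has strictly smaller modulus than at $t_c$. So the operator \eqref{eq:lin} has norm less than $1$ in the algebra attached to $(x_c,a_c)$, and the implicit function theorem applies at $t$.\qed

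\section{Proof of Proposition~\ref{pro:cube}}\label{ap:cube}

\subsection{The step is centered}

We fix $x=x_c$ and vary $a$. The other variable is treated in the same way. Let first $t=t_c$. By Proposition~\ref{pro:crit}, the left derivative $\Phi'$ at $a_c$ is at most $0$. So it is finite, and $\Delta=O(h^2)$ as $h=a_c-a\downarrow0$.

Since $\cD_C>0$, we can write $C=\Theta(a,\Delta)$ with $\Theta$ analytic and increasing in its second argument. Thus $C$ is within $O(h^2)$ of an analytic function. As its coefficients are nonnegative, $C''(a_c)<\infty$.

Suppose that $\Phi'<0$, and let $t<t_c$ be close to $t_c$. For $a\ge a_c$, the series $C$ is at least its Taylor polynomial $T(a)$ of order two at $a_c$. The function $\cD$ is convex in $C$ and increasing near the critical point. So for $a\ge a_c$ close to $a_c$, and wherever $\Phi$ is finite,
\[
(1-\Phi)^2\ge\cD(t,x_c,a,R,T(a)).
\]
The two sides have the same derivatives of orders $0,1,2$ at $a_c$. Those of orders $0$ and $1$ are positive, and that of order $2$ tends to $2\Phi'^2$ as $t\uparrow t_c$. The third derivative of the right hand side is bounded. Hence there are $\eta,c>0$, independent of $t$, such that
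\[
|1-\Phi|\ge c\,(a-a_c)\qquad\text{for }a_c\le a\le a_c+\eta .
\]
The set $\{a:\Phi(t;x_c,a)<1\}$ is a bounded open interval containing $a_c$, and $\Phi=1$ at its right end. So it contains $a_c+\eta$, where $\Phi\le1-c\eta$. Letting $t\uparrow t_c$ contradicts Proposition~\ref{pro:crit}. Thus $\Phi'=0$.

Now $0\le\Delta=o(h^2)$ at $t_c$. So $C$ and $\Theta(\cdot,0)$ agree to order two at $a_c$, and $C\ge\Theta(\cdot,0)$. The Taylor remainder of $C$ at order two is therefore at least $-O(h^3)$. It is also at most $-h^3C'''(a_c-h)/6$. Hence $C'''(a_c)<\infty$.

\subsection{The cubic term is a cube}

In the rest of this appendix $t=t_c$, $x=x_ce^{-u}$ and $a=a_ce^{-v}$. Put $\psi=\Phi-1=\E[e^{-uX-vY}]-1$. The function $\Delta=\psi^2$ is $C^3$, and it is $o(|u|^2+|v|^2)$. So it equals a real cubic form $\Pi(u,v)$ up to $o(|u|^3+|v|^3)$.

In particular $\psi(u,0)=O(u^{3/2})$ for $u>0$. Since $X$ is centered, this gives $\E\min(u|X|,u^2X^2)=O(u^{3/2})$, and the same holds for $Y$. It follows that
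\[
|\nabla\psi|=O\big((|u|+|v|)^{1/2}\big)\qquad(\Re u\ge0,\ \Re v\ge0).
\]
Along a subsequence of $\lambda\downarrow0$, the functions $\lambda^{-3/2}\psi(\lambda u,\lambda v)$ thus converge to a locally Lipschitz square root of $\Pi$ on $\{\Re u\ge0,\Re v\ge0\}$.

Every complex line through the origin meets this set at a nonzero point. A square root is not Lipschitz at a simple zero, so $\Pi$ has no simple linear factor. Hence $\Pi=(k_1u+k_2v)^3$, with $k_1,k_2\ge0$ because $\Delta\ge0$ for real arguments. It remains to prove that $k_1k_2\ne0$. The proposition then follows by rescaling $u$ and $v$.

\subsection{A degenerate cube forces finite variance}

Suppose that $k_1k_2=0$, so that $\Pi$ has no mixed term. Since $\Delta$ is a finite sum of products of $C^3$ functions, for $u,v>0$ we have
\begin{equation}\label{eq:mixed}
\psi(u,v)^2-\psi(u,0)^2-\psi(0,v)^2=O\big(uv(u+v)^2\big).
\end{equation}
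Since $X,Y\ge-1$ are integrable,
\[
\psi(u,v)-\psi(u,0)-\psi(0,v)=\E[(1-e^{-uX})(1-e^{-vY})]\ge-O(uv).
\]
Choose $u,v\to0$ with $\psi(u,0)=\psi(0,v)=\eta$. Then $u,v=O(\sqrt\eta)$. If $X$ or $Y$ had infinite variance, we would have $uv=o(\eta)$. The left hand side of \eqref{eq:mixed} would then be at least $(2-o(1))\eta^2$, while the right hand side would be $o(\eta^2)$. So both variances are finite.

\subsection{Finite variance is impossible}\label{ap:gauss}

We first show that the correlation $\varrho$ of $X$ and $Y$ satisfies
\begin{equation}\label{eq:corr}
\varrho>-1/\sqrt2 .
\end{equation}
The factor $1+x$ of $\Phi$ gives $X=X_0+X_1$, where $X_0$ is a Bernoulli variable of parameter $\pi_0=x_c/(1+x_c)$, independent of $(X_1,Y)$. Put
\[
\pi_j=\mathbb P(X_1=-1,Y=j)=t_c(1+x_c)x_c^{-1}a_c^j\,[a^j]C\quad(j\ge1),\qquad \bar\pi=\sum_{j\ge1}\pi_j .
\]
Then $\bar\pi=\mathbb P(X_1=-1)$. Since $Y=-1$ forces $X_1=0$, we have $\E[XY]\ge-\sum_{j\ge1}j\pi_j$.

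From $\E X_1=-\pi_0$ we get $\bar\pi\ge\pi_0$ and $\E X_1^2\ge\E|X_1|=2\bar\pi-\pi_0$. Therefore
\[
\Var X\ge2(\bar\pi-\pi_0^2)\ge\frac{2\bar\pi}{1+x_c}.
\]
By \eqref{eq:Q}, $Q$ is $1+x$ times a series with nonnegative coefficients. So $V\ge C$ coefficientwise, and the term $V$ of $\Phi$ gives $\mathbb P(Y=j)\ge(1+x_c)\pi_j$. Hence $\Var Y>(1+x_c)\sum_{j\ge1}j^2\pi_j$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_{j\ge1}j\pi_j\Big)^2\le\bar\pi\sum_{j\ge1}j^2\pi_j<\tfrac12\Var X\,\Var Y,
\]
which proves \eqref{eq:corr}.

For $z=(i,j)$ put $\hat Q(z)=x_c^ia_c^j[x^ia^j]Q>0$. Finite variance of the step gives $\sum|z|^2\hat Q(z)<\infty$. Identify the plane linearly with $\mathbb C$ so that the step, now written $\mathbf X$, has identity covariance. The quadrant becomes a sector of angle $\arccos(-\varrho)$, which exceeds $\pi/4$ by \eqref{eq:corr}. We center it on the positive real axis.

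Let $0<\eta<1/2$. Let $G\ge0$ be finitely supported on points that are far from the origin and have $i,j\ge1$. Equation~\eqref{eq:Q} gives
\begin{equation}\label{eq:super}
\sum_z\hat Q(z)G(z)\ge\sum_{z:\,G(z)>0}\hat Q(z)\,\E\big[G(z+\mathbf X);\,|\mathbf X|\le\eta|z|\big].
\end{equation}
Indeed, the right hand side uses a pair of monomials in the quadratic term of \eqref{eq:Q} only when $z$ is the longer of the two. So it counts each pair at most once.

We now use a Lyapunov function for a wedge. Choose $\theta_0\in(\pi/8,\pi/4)$ smaller than the half-angle of the sector, and $\epsilon>0$ with $\cos4\theta_0+\epsilon<0$. The function $h_0=\Re z^4+\epsilon|z|^4$ has Laplacian $16\epsilon|z|^2$. For a large constant $K$, let $h=\max(h_0-K,0)$ when $|\arg z|\le\theta_0$, and $h=0$ elsewhere.

Choose $\eta$ so that $h(z)>0$ and $|\mathbf X|\le\eta|z|$ imply $|\arg(z+\mathbf X)|<\theta_0$. Take $G(z)=h(z)\chi(z/T)$, where $0\le\chi\le1$ is smooth, compactly supported, and equal to $1$ on the disc of radius $2$.

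At a point where $G(z)>0$, bound $G(z+\mathbf X)$ below by $(h_0-K)\chi(\cdot/T)$ and apply Taylor's formula. As $\mathbf X$ is centered with finite variance, the truncation changes its mass, mean and covariance by $o(|z|^{-2})$, $o(|z|^{-1})$ and $o(1)$. Its truncated third moment is $o(|z|)$. So, if $K$ is large enough,
\[
\E\big[G(z+\mathbf X);\,|\mathbf X|\le\eta|z|\big]-G(z)\ \ge\
\begin{cases}\epsilon|z|^2&\text{if }|z|\le T,\\ -O(|z|^2)&\text{otherwise.}\end{cases}
\]
Insert this in \eqref{eq:super} and let $T\to\infty$. We obtain $\sum_{h(z)>0}|z|^2\hat Q(z)\le0$, a contradiction. Hence $k_1k_2\ne0$.\qed

\section{Proof of Proposition~\ref{pro:geo}}\label{ap:geo}

\subsection{The seam}

Write the seam as $v=v_t(u)$, with $u=i\theta$. For $|t|<t_c$ it is analytic, and $\Delta=(1-\Phi)^2$ vanishes to order four along its tangent line. So the cubic form of the third derivatives of $\Delta$ vanishes on the vector $(1,v_t')$. By \eqref{eq:cube} these derivatives are all close to $2$. Hence
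\begin{equation}\label{eq:slope}
v_t'(u)=-1+o(1)\qquad\text{as }(t,u)\to(t_c,0).
\end{equation}
Since $v_t'\to v_{t_c}'$ for $u\ne0$, this also holds at $t_c$. For $|t|<t_c$ we have $\Phi_v\neq0$ on the seam. So $\gamma=2\Phi_u\Phi_v$ and $\omega$ do not vanish there.

At $t_c$ we claim that on the seam
\begin{equation}\label{eq:twosided}
|\theta|^{4/3}=O(|\omega|),\qquad \omega=o(|\theta|).
\end{equation}
Indeed, $\gamma$ is a $C^2$ function of $(u,v)$, so \eqref{eq:cube} gives $\gamma=2(u+v)+O(\theta^2)$. Together with \eqref{eq:slope}, this proves the second bound.

For the first bound, note that $\Re(1-\Phi)$ at the point $(i\theta,-i\theta)$ is at least a constant times $\theta^2$. So $|\Delta(i\theta,-i\theta)|$ is at least a constant times $\theta^4$. On the other hand $\Delta_{vv}=-\gamma/v_t'$ on the seam. Taylor's formula in $v$, starting from the seam, gives
\[
\Delta(i\theta,-i\theta)=O\big((|\omega|+\theta^2)^3\big).
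\]
This proves \eqref{eq:twosided}.

\subsection{The welding}

On a small disc in a variable $z$, put
\[
u=z\quad\text{for }\Re z\ge0,\qquad v=v_t(i\Im z)-\Re z\quad\text{for }\Re z\le0 .
\]
These values lie in the domains of convergence of $R$ and $C$ respectively. Let $\nu=v_{\bar z}/v_z=(1+v_t')/(1-v_t')$ on the left half-disc, and $\nu=0$ elsewhere. By \eqref{eq:slope}, $\|\nu\|_\infty$ is as small as we wish, and $\nu\to0$ as $(t,z)\to(t_c,0)$.

We use the following standard facts \cite[Chapters III and V]{Ahlfors}.
\begin{itemize}
\item For bounded $h$ supported in the disc, the equation $\lambda_{\bar z}-\nu\lambda_z=h$ has a solution whose derivatives are $O(\|h\|_\infty)$ in $L^{2/\eps}$. It is H\"older of exponent $1-\eps$. It depends continuously on $(\nu,h)$ for bounded almost everywhere convergence.
\item For $h=\nu$, the map $\zeta=z+\lambda$ is a quasiconformal homeomorphism of the plane. It and its inverse are H\"older of exponent $1-\eps$. The solutions of the homogeneous equation are the holomorphic functions of $\zeta$.
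\item Normalized quasiconformal maps of the plane with bounded dilatation form a compact family. A limit is affine if the Beltrami coefficients tend to zero locally uniformly.
\end{itemize}
In this coordinate $\zeta$, the function $u$ is holomorphic to the right of the seam, and $v$ is holomorphic to its left. The coordinate converges uniformly as $t\to t_c$.

\subsection{An exact invariant}

On the seam, \eqref{eq:fold} gives $f/g=\exp(2\ell)$, where $\ell=\log(\tilde e/e)$ is uniformly Lipschitz in $\theta$. Extend $\ell$ to the left half-disc as a function of $\Im z$. Solve the equation above with $h=\ell_{\bar z}-\nu\ell_z$ on that half-disc and $h=0$ elsewhere. The functions
\[
f\exp(-2\lambda)\ \text{ on the right},\qquad g\exp(2\ell-2\lambda)\ \text{ on the left}
\]
agree on the seam and satisfy the homogeneous equation. So they define one holomorphic function $I_t(\zeta)$, which converges as $t\to t_c$.

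At $t_c$ we have $|I|\asymp|\omega|^2$ on the seam. By \eqref{eq:twosided} and the H\"older bounds, the zero of $I_{t_c}$ at $z=0$ has order between $2-\eps$ and $\frac83+\eps$. So it is a double zero. After shrinking the disc, $I_t$ has exactly two zeros for $t$ near $t_c$. We translate $\zeta$ so that they are $\pm m$. After a fixed rescaling of $\zeta$,
\[
f=e_+^2\,(m^2-\zeta^2)\ \text{ on the right},\qquad g=e_-^2\,(m^2-\zeta^2)\ \text{ on the left}.
\]
The factors $e_\pm$ are holomorphic, uniformly H\"older of exponent $1-\eps$, and equal to $1+o(1)$.

On the seam write $\omega=e_+\omega_0$, so that $\omega_0$ is a continuous square root of $m^2-\zeta^2$. At $t_c$ we have $\omega_0=\pm i\zeta$ on each half of the seam. Suppose that the sign is the same on both halves. Then, by \eqref{eq:fold}, the function $\xi-e_+\omega_0$ on the right and the function $-v$ on the left glue to a holomorphic function vanishing at $0$. This gives $v=O(|\zeta|)=O(|\omega|)$ on the seam, contrary to \eqref{eq:slope} and \eqref{eq:twosided}.

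So the signs are opposite. Replacing $\zeta$ by $-\zeta$ if necessary, we have $\omega_0=-i\zeta$ for $\theta>0$ and $\omega_0=i\zeta$ for $\theta<0$.

For $t$ near $t_c$, the ratio $\omega_0/\zeta$ is therefore close to opposite values at the two ends of the seam. If one side contained no zero of $I_t$, we could continue $\omega_0$ along the outer boundary of that side, where this ratio is nearly constant. Hence for $t\ne t_c$ there is one zero on each side, and $m\ne0$.

\subsection{The arc $\Gamma$}

Let $z_+$ and $z_-$ be the zeros on the right and on the left, and put $d=|z_+-z_-|$. Cut the $z$-disc along the horizontal half-line going right from $z_+$, and along the one going left from $z_-$.

On the cut disc, $\omega=\sqrt f$ continues from the seam to the right side, and $\tilde\omega=\sqrt g$ continues to the left side. By the converse statement after \eqref{eq:fold}, the whole jet continues holomorphically to the cut disc. The functions $u,R,R_1$ have no jump across the right cut, and $v,C,C_1$ have none across the left cut. All coordinates are analytic functions of $(t,u,R,R_1,\omega)$ on the right, and of $(t,v,C,C_1,\tilde\omega)$ on the left. This gives the H\"older bound in (2).

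Modify the imaginary axis within distance $O(d)$ of $z_\pm$, so that it passes between the cuts, through the midpoint of $z_\pm$. We can do this so that each of its points $z$ is at distance at least a constant times $d+|z-z_+|$ from the cuts.

By the compactness of quasiconformal maps, the image of this arc in the $\zeta$-plane stays at distance of order $s$ from the cuts. It passes within a small fraction of $|m|$ of the origin. Replace it by a polygonal line $\Gamma$ through $0$, whose sides are small multiples of $s$. There are $O(1)$ sides at each dyadic scale, which gives the length bound in (1). For small $c$ the set $\cN$ avoids the cuts. This proves (2) and (3).

\subsection{The logarithm}

By \eqref{eq:fold}, the functions $F_+=d\xi/d\zeta$ and $F_-=-dv/d\zeta$ have jump $J=d\omega/d\zeta$. On $\cN$ we have $\omega/\omega_0=k_t+O(s^{1-\eps})$, with $k_t\to1$. So $J$ is bounded, and when $|\zeta|/|m|$ is large,
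\[
J=\mp ik_t+O\big(|m|^2/s^2+s^{1-\eps}\big).
\]
The upper sign holds on the outgoing half of $\Gamma$, and the lower sign on the incoming half.

In \eqref{eq:cauchy}, the function $H$ and the part of $\Gamma$ at scales $O(s)$ contribute $O(1)$. On the rest of $\Gamma$ we may replace $1/(\eta-\zeta)$ by $1/\eta$ and $J$ by $\mp ik_t$, with a total error $O(1)$.

The integral of $d\eta/\eta$ is $L+O(1)$ on the outgoing half and $-L+O(1)$ on the incoming half, apart from the variation of $i\arg\eta$. Since $\nu\to0$ at the critical point, the welding is asymptotically affine on each small dyadic annulus. So this variation is $o(L)$. Hence
\[
-\frac{dv}{d\zeta}=(1+o(1))\frac L\pi\quad\text{on }\cN_- .
\]
The relation $u+\tilde\xi=\tilde\omega$ gives the estimate of $du/d\zeta$ on $\cN_+$ in the same way. This proves (4).

By (4), $u$ is close to an affine function of $\zeta$ at each scale. So the seam itself satisfies the length bound where $|\zeta|/|m|$ is large, and we let $\Gamma$ coincide with it there. This completes (1).

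Finally, $u$ and $v$ map a disc of radius $cs$ centered on $\Gamma$ onto sets containing discs of radius of order $sL$. At $t_c$ we have $|u|\asymp sL$ on the seam, and $\Re v=o(|u|)$ by \eqref{eq:slope}. Together with the convergence of the welding, this gives (5).\qed

\section{Proof of Proposition~\ref{pro:linear}}\label{ap:linear}

On $\cN$, the function $\log(p/q)$ differs from its value at $0$ by $O(s^{1-\eps})$. Its Cauchy integral provides holomorphic functions $\lambda_\pm$ on $\cN_\pm$ such that
\[
\lambda_+-\lambda_-=\log(p/q),\qquad \lambda_\pm=\lambda_\pm(0)+O(s^{1-\eps}).
\]
They converge as $t\to t_c$. The functions $F_+=\exp(\lambda_+)Z_1$ and $F_-=-\exp(\lambda_-)Z_2$ have jump $J=\exp(\lambda_-)S/q$.

Let $N$ be the supremum of $|Z_1|$ on $|x|\le x_c$ and of $|Z_2|$ on $|a|\le a_c$, outside fixed half-discs $|u|<\rho_0$ and $|v|<\rho_0$ that lie well inside $\mathbb D$. Formulas \eqref{eq:cauchy} and \eqref{eq:taylor}, with Proposition~\ref{pro:geo}(5), give all the estimates of (1) up to a factor $1+N$. So for (1) it is enough to show that $N=O(1)$.

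Suppose that $N\to\infty$ along a subsequence, and divide $Z$ by $N$. The new pairs are bounded away from the critical point, and their sources tend to zero. By Montel's theorem a subsequence converges in the open discs, and on $\cN_\pm$ away from $0$.

On the circle $|x|=x_c$ we have
\[
Z_1=\frac{S-q\,Z_2(A_t(x))}{p},\qquad |p|=|1-t(1+x)A_t(x)-q|\ge p_c .
\]
Away from $x_c$ the point $A_t(x)$ stays in a compact subset of the open disc, so the convergence is uniform there. The same holds on the other circle. By the maximum principle the limit has $N=1$. Its source is zero.

In the limit the integral in \eqref{eq:cauchy} disappears, so $F_\pm$ are restrictions of a single holomorphic function of $\zeta$. By Cauchy's estimate for $\lambda_\pm$, the functions $Z_1$ and $Z_2$ are then H\"older of exponent $1-\eps$ on their circles near the critical point. Elsewhere they are $C^1$, by the displayed formula. By Bernstein's theorem, a function that is H\"older of exponent greater than $1/2$ has an absolutely convergent Fourier series. Lemma~\ref{lem:unique} now gives $Z=0$, a contradiction. This proves (1).

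Under the hypotheses of (2), the same compactness argument shows that every subsequence has a limit point with zero source. The measures $J\,d\zeta$ on $\Gamma$ have bounded mass and concentrate at $0$. So for every limit point, \eqref{eq:cauchy} becomes
\[
F_\pm=H(\zeta)+\frac{\exp(\lambda_-(0))}{2\pi i\,q_c\,\zeta},
\]
where $\lambda_-$ is taken at $t_c$. The pole shows that the limit is not zero. The difference of two limit points has no pole, so it vanishes by the previous paragraph. This proves (2).\qed

\end{document}
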